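\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Moment estimates for stochastic curve shortening flow]{A short proof of the moment estimates for plane stochastic curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic curve shortening flow, invariant measure, Lyapunov function.}

\begin{abstract}
We give a short proof of the moment estimates of Es-Sarhir, von Renesse and Stannat for the invariant measure of curve shortening flow with additive noise. It rests on Rolle's theorem and a single Lyapunov function. The same argument shows that the measure lives on $H^2$ and that the $H^1$-norm has moments of all orders. Polynomial stability, now of every order, and maximal dissipativity of the Kolmogorov operator follow.
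\end{abstract}

\maketitle

\section{Introduction and setting}

Let $H=L^2(0,1)$ and $E=H^1_0(0,1)$, with $\|u\|_E=\|u_x\|_H$. This note concerns the long time behaviour of the stochastic curve shortening flow
\begin{equation}\label{spde}
du(t)=Au(t)\,dt+\sigma\,dW_t,\qquad Au=(\arctan u_x)_x,
\end{equation}
where $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, and $\sigma:U\to E$ is Hilbert--Schmidt. We put $S=\|\sigma\|^2_{L_2(U,E)}$ and write $\la\cdot,\cdot\ra$ both for the inner product of $H$ and for the pairing of $E^*$ with $E$. Thus $\la Au,v\ra=-\int_0^1v_x\arctan u_x\,dx$, and
\begin{equation}\label{mono}
\la Au-Av,u-v\ra\le0,\qquad \|Au\|_{E^*}\le\frac\pi2\qquad(u,v\in E).
\end{equation}

We take two facts about \eqref{spde} from Es-Sarhir and von Renesse \cite[Theorems 2.3 and 4.1, Proposition 2.6]{ER}. They define the objects under study. First, for $u_0\in E$ there is a unique continuous adapted $H$-valued process which belongs to $L^2([0,T]\times\Omega;E)$ for all $T$ and satisfies $u(t)=u_0+\int_0^tAu(s)\,ds+\sigma W_t$ in $E^*$. Second, these solutions extend by continuity in $u_0$ to a Markov process on $H$, whose semigroup $(P_t)$ is Feller and has exactly one invariant probability measure $\mu$.

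The main theorem of Es-Sarhir, von Renesse and Stannat \cite[Theorem 2.1]{ERS} says that $\mu$-almost every $u$ lies in $W^{1,1}_{loc}(0,1)$ and satisfies $Au\in H$ and $u_x\in BV(0,1)$, and that
\begin{equation}\label{old}
\int\Bigl([Du_x]^{1/2}+\|u\|_E^{1/2}+\|Au\|_H^2\Bigr)\,\mu(du)<\infty .
\end{equation}
Here $[Du_x]$ is the total variation of $u_x$ on $(0,1)$. From this they deduce stability of $(P_t)$ at rate $t^{-1/4}$, and maximal dissipativity in $L^1(H,\mu)$ of the closure of
\begin{equation}\label{kolm}
J_0\varphi(u)=\tfrac12\Tr\bigl(QD^2\varphi(u)\bigr)+\la Au,D\varphi(u)\ra,\qquad\varphi\in C_b^2(H),
\end{equation}
where $Q=\sigma\sigma^*$ acts on $H$. Their proof of \eqref{old} joins two energy estimates, one in $E$ and one in $H$, by an interpolation inequality. The bounds are passed to the invariant measures of the Galerkin systems by ergodicity. These measures are then shown to be tight in $E$, and their limit is identified with $\mu$. Seib, Stannat and T\"olle \cite{SST} extended the results to singular $\Phi$-Laplace equations. For \eqref{spde} their main theorem again gives the exponent $1/2$ and the rate $t^{-1/4}$. For $C^1$ noise coefficients, Gess and R\"ockner \cite{GR} estimated the drift in $H$ along solutions by vanishing viscosity.

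Our proof starts from the observation that the dissipation of the $E$-norm is the Dirichlet integral of $\arsinh u_x$. By Rolle's theorem $u_x$ has a zero, so the dissipation tends to infinity with $\|u\|_E$. The resulting lower bound is only a squared logarithm, but this is enough to make every power of $1+\|u\|_E^2$ a Lyapunov function. Already the dissipation of $(1+\|u\|_E^2)^2$ dominates $[Du_x]^2$, $\|u\|_E^2$ and $\|Au\|_H^2$. Hence we need neither the energy estimate in $H$ nor the interpolation inequality. Since this dissipation is lower semicontinuous on $H$, we also need no invariant measures for the Galerkin systems.

The proof occupies Section \ref{s:mom}. Sections \ref{s:stab} and \ref{s:kolm} recover the two applications. Applying It\^o's formula to powers of a Sobolev norm is a familiar device; see Sauer \cite{Sa} for generalized Newtonian fluids, and \cite{ES} for related moment estimates in the semilinear case. The Galerkin identity \eqref{diss} below comes from \cite{ER}. No result of \cite{ERS} or \cite{SST} is assumed.

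\section{Moment bounds for the invariant measure}\label{s:mom}

Let $E_2=E\cap H^2(0,1)$. Every $u\in E_2$ is in $C^1[0,1]$ and satisfies $Au=u_{xx}/(1+u_x^2)\in H$ and $[Du_x]=\int_0^1|u_{xx}|\,dx<\infty$. The following statement therefore contains \cite[Theorem 2.1]{ERS}.

\begin{theorem}\label{main}
We have $\mu(E_2)=1$, and for every integer $m\ge1$
\[
\int\Bigl([Du_x]^2+\|u\|_E^{2m}+\|Au\|_H^2+\|u_{xx}\|_H\Bigr)\,\mu(du)<\infty .
\]
\end{theorem}

\begin{proof}
For $u\in E$ and $u\in E_2$, respectively, let
\[
N(u)=1+\|u\|_E^2=\int_0^1(1+u_x^2)\,dx,\qquad I(u)=\int_0^1\frac{u_{xx}^2}{1+u_x^2}\,dx .
\]
Set $\Theta_m=N^mI$ on $E_2$ and $\Theta_m=+\infty$ on $H\setminus E_2$. We shall prove that
\begin{equation}\label{goal}
\int\Theta_m\,d\mu\le C_m:=K\cosh^{2m}\sqrt K,\qquad\text{where } K=(2m+1)S .
\end{equation}
This implies the theorem, by part (ii) of the next lemma.

\begin{lemma}\label{det}
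The following hold, with $u\in E_2$ in {\rm(i)} and {\rm(ii)}.
\begin{enumerate}
\item[(i)] $N(u)\le\cosh^2\sqrt{I(u)}$.
\item[(ii)] Each of $[Du_x]^2$, $\|u\|_E^{2m}$ and $\|Au\|_H^2$ is at most $\Theta_m(u)$, and $\|u_{xx}\|_H\le1+\Theta_m(u)$.
\item[(iii)] The sets $\{\Theta_m\le c\}$, $c<\infty$, are compact in $H$. In particular $\Theta_m$ is lower semicontinuous on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u(0)=u(1)$, the function $u_x$ has a zero. Integrating from that point and using the Cauchy--Schwarz inequality, we get
\[
\|\arsinh u_x\|_\infty\le\int_0^1\frac{|u_{xx}|}{\sqrt{1+u_x^2}}\,dx\le\sqrt I,
\qquad
\|u_x\|_\infty\le\int_0^1|u_{xx}|\,dx\le\sqrt{NI}.
\]
The first chain gives (i). The second gives $\|u\|_E^2\le[Du_x]^2\le NI$, and hence $\|u\|_E^{2m}\le N^{m-1}\cdot NI$. Moreover $\|Au\|_H^2\le I$ and $\|u_{xx}\|_H^2\le(1+\|u_x\|_\infty^2)I\le(1+NI)^2$. As $N\ge1$, this proves (ii).

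By (ii), a sequence $(u^k)$ in $\{\Theta_m\le c\}$ is bounded in $H^2$. Along a subsequence it converges to some $u\in E_2$, weakly in $H^2$ and strongly in $C^1[0,1]$. Then $N(u^k)\to N(u)$, and $u^k_{xx}/\sqrt{1+(u^k_x)^2}$ converges weakly in $H$ to $u_{xx}/\sqrt{1+u_x^2}$. So $I(u)\le\liminf I(u^k)$, and $\Theta_m(u)\le c$.
\end{proof}

\begin{lemma}\label{lyap}
The solution of \eqref{spde} starting at $u_0\in E$ satisfies
\begin{equation}\label{avg}
\E\int_0^t\Theta_m(u(s))\,ds\le N(u_0)^{m+1}+C_mt,\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the orthogonal projection of $H$ onto the span $H_n$ of $\sin(k\pi x)$, $1\le k\le n$. It is also orthogonal in $E$. Consider in $H_n$ the equation
\begin{equation}\label{gal}
du^n=\Pi_nAu^n\,dt+\Pi_n\sigma\,dW_t,\qquad u^n(0)=\Pi_nu_0,
\end{equation}
whose drift is globally Lipschitz. For $v\in H_n$ we have $v_{xx}\in H_n$, so that
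\begin{equation}\label{diss}
\la\Pi_nAv,v\ra_E=-\la Av,v_{xx}\ra=-I(v).
\end{equation}
Evaluate $N$, $I$ and $\Theta_m$ at $u^n(t)$. It\^o's formula gives $dN=(S_n-2I)\,dt+dM$, where $S_n=\|\Pi_n\sigma\|^2_{L_2(U,E)}\le S$, and where $dM=2\la u^n,\sigma\,dW_t\ra_E$ has quadratic variation $d[M]\le4SN\,dt$. Therefore
\[
\frac{d(N^{m+1})}{m+1}=N^m\,dN+\frac m2N^{m-1}\,d[M]
\le\bigl(N^m(K-I)-\Theta_m\bigr)\,dt+N^m\,dM .
\]
The key point is that
\[
N^m(K-I)\le C_m .
\]
Indeed, if $I\ge K$ the left side is nonpositive, and if $I<K$ then $N\le\cosh^2\sqrt K$ by Lemma \ref{det}(i). Now stop when $N$ exceeds a given level, take expectations, and let the level tend to infinity. Since $N(\Pi_nu_0)\le N(u_0)$, this yields \eqref{avg} with $u^n$ in place of $u$.

To let $n\to\infty$, note that the noise cancels in $z=u^n-\Pi_nu$ and that $z(0)=0$. By \eqref{mono}, for almost every time,
\[
\frac12\frac d{dt}\|z\|_H^2=\la Au^n-Au,z\ra\le\la Au^n-Au,u-\Pi_nu\ra\le\pi\|u-\Pi_nu\|_E .
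\]
(The boundedness of the flux is used in the same way in \cite[Theorem 3.8]{Sr}.) Almost surely, the right side tends to $0$ in $L^1(0,t)$ by dominated convergence. So $u^n(s)\to u(s)$ in $H$ for all $s\le t$. Lower semicontinuity of $\Theta_m$ and Fatou's lemma give \eqref{avg}.
\end{proof}

Finally, take $u_0=0$ and put $\mu_t=\frac1t\int_0^t\mathbb P(u(s)\in\cdot\,)\,ds$. By \eqref{avg} we have $\int\Theta_m\,d\mu_t\le C_m+1/t$, so $(\mu_t)_{t\ge1}$ is tight on $H$ by Lemma \ref{det}(iii). For a Feller semigroup, every weak limit point of these averages as $t\to\infty$ is invariant (the Krylov--Bogoliubov theorem, see \cite[Section 3.1]{DZ}). It thus equals $\mu$. As $\Theta_m$ is nonnegative and lower semicontinuous, \eqref{goal} follows.
\end{proof}

\section{Polynomial stability of every order}\label{s:stab}

The pathwise estimate below combines the dissipativity inequality of \cite[Lemma 3.2]{ERS} with Gronwall's and Jensen's inequalities, as in \cite[Section 3]{SST}. We include the proof for completeness. The gain in the rate comes entirely from Lemma \ref{lyap}.

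\begin{theorem}\label{stab}
Let $u,v$ solve \eqref{spde} with the same noise and with initial values $u_0,v_0\in E$. Put $R(s)=1+\|u(s)\|_E^2+\|v(s)\|_E^2$. Then almost surely, for all $\beta,r,t>0$,
\[
\|u(t)-v(t)\|_H^\beta\le\Bigl(\frac r{\beta t}\Bigr)^r\Bigl(\frac1t\int_0^tR(s)^r\,ds\Bigr)\|u_0-v_0\|_H^\beta .
\]
\end{theorem}

\begin{proof}
The difference $w=u-v$ lies in $L^2(0,t;E)$ and has the bounded derivative $Au-Av$ in $E^*$. So $\|w\|_H^2$ is absolutely continuous, with derivative $2\la Au-Av,w\ra$. By the Cauchy--Schwarz inequality and the mean value theorem for $\arctan$,
\[
\|w\|_H^2\le\Bigl(\int_0^1|w_x|\,dx\Bigr)^2\le R\int_0^1\frac{w_x^2}{1+u_x^2+v_x^2}\,dx\le-R\,\la Au-Av,w\ra .
\]
Hence $\|w(t)\|_H^\beta\le\|w(0)\|_H^\beta\exp\bigl(-\beta\int_0^tR^{-1}ds\bigr)$. It remains to use $e^{-y}\le(r/y)^r$ for $y>0$, and Jensen's inequality in the form $\bigl(\frac1t\int_0^tR^{-1}ds\bigr)^{-r}\le\frac1t\int_0^tR^r\,ds$.
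\end{proof}

For $\alpha\in(0,1]$ we have $R^\alpha\le1+\|u\|_E^{2\alpha}+\|v\|_E^{2\alpha}$. The choice $r=\alpha$, $\beta=2\alpha$ thus gives \cite[Theorem 3.1]{ERS}, with the constant $2^{-\alpha}$ in place of $3^\alpha$.

\begin{cor}\label{rate}
Let $\beta\in(0,1]$, and let $\varphi:H\to\R$ be bounded with finite $\beta$-H\"older seminorm $|\varphi|_\beta$. For all $u_0,v_0\in E$ and every integer $m\ge1$,
\[
\limsup_{t\to\infty}\,t^m\,|P_t\varphi(u_0)-P_t\varphi(v_0)|
\le\Bigl(\frac{3m}\beta\Bigr)^m(1+2C_m)\,|\varphi|_\beta\,\|u_0-v_0\|_H^\beta .
\]
\end{cor}

\begin{proof}
We have $|P_t\varphi(u_0)-P_t\varphi(v_0)|\le|\varphi|_\beta\,\E\|u(t)-v(t)\|_H^\beta$. Lemma \ref{det}(ii) gives $R^m\le3^m(1+\Theta_m(u)+\Theta_m(v))$. Apply Theorem \ref{stab} with $r=m$, and then \eqref{avg}.
\end{proof}

Taking $\beta=1/2$ and $m=1$, we see that $t^{1/4}|P_t\varphi(u_0)-P_t\varphi(v_0)|\to0$. So the upper limit estimated in \cite[Corollary 3.3]{ERS} is in fact zero.

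\section{Maximal dissipativity of the Kolmogorov operator}\label{s:kolm}

Since $\mu$ is invariant and the solutions have continuous paths, $(P_t)$ extends to a $C_0$-semigroup of contractions on $L^1(H,\mu)$. Call its generator $J$. By Theorem \ref{main}, the operator \eqref{kolm} maps $C_b^2(H)$ into $L^1(H,\mu)$. As in \cite[Section 4]{ERS}, we solve approximate resolvent equations with a uniform gradient bound. Because $\|u_{xx}\|_H$ is $\mu$-integrable, we can use the Galerkin drift where \cite{ERS} uses a smoothed Yosida approximation of a subdifferential.

\begin{theorem}
The operator $(J_0,C_b^2(H))$ is closable in $L^1(H,\mu)$ and its closure is $J$. In particular, the closure generates a $C_0$-semigroup of contractions.
\end{theorem}

\begin{proof}
For $u_0\in E$, Lemmas \ref{det}(ii) and \ref{lyap} give $\E\int_0^t\|Au(s)\|_H^2\,ds<\infty$, so \eqref{spde} holds in $H$. For $\varphi\in C_b^2(H)$, It\^o's formula then yields $P_t\varphi-\varphi=\int_0^tP_sJ_0\varphi\,ds$ on $E$, and hence $\mu$-almost everywhere. Thus $J$ extends $J_0$. Since $1-J$ has a bounded inverse, it suffices to show that $(1-J_0)C_b^2(H)$ is dense in $L^1(H,\mu)$.

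The functions $f=g\circ\Pi_k$ with $k\ge1$ and $g\in C_b^\infty(H_k)$ are dense in $L^1(H,\mu)$. Fix such an $f$. For $n\ge k$ and $u_0\in H$ define
\[
\varphi_n(u_0)=\int_0^\infty e^{-t}\,\E f(u^n(t))\,dt,
\]
where $u^n$ solves \eqref{gal}. The vector field $b=\Pi_nA$ on $H_n$ is smooth with bounded derivatives, and $\la Db(v)h,h\ra\le0$ by \eqref{mono}. As the noise is additive, the derivatives of $u^n$ with respect to $u_0$, in directions $h_1,h_2$, satisfy pathwise
\begin{align*}
\eta_i'&=Db(u^n)\eta_i, & \eta_i(0)&=\Pi_nh_i,\\
\zeta'&=Db(u^n)\zeta+D^2b(u^n)(\eta_1,\eta_2), & \zeta(0)&=0 .
\end{align*}
Hence $\|\eta_i(t)\|_H\le\|h_i\|_H$ and $\|\zeta(t)\|_H\le t\|D^2b\|_\infty\|h_1\|_H\|h_2\|_H$. Differentiating under the integral, we obtain $\varphi_n\in C_b^2(H)$ and $\|D\varphi_n\|_\infty\le\|Df\|_\infty$. Because $\varphi_n=\varphi_n\circ\Pi_n$ and $f=f\circ\Pi_n$, the resolvent equation of \eqref{gal} can be written as
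\[
(1-J_0)\varphi_n(u)-f(u)=\la A\Pi_nu-Au,D\varphi_n(u)\ra,\qquad u\in E_2 .
\]
For $u\in E_2$ we have $(\Pi_nu)_{xx}=\Pi_nu_{xx}$. So $\Pi_nu\to u$ in $H^2$ and in $C^1[0,1]$, and therefore $A\Pi_nu\to Au$ in $H$. Also $\|A\Pi_nu-Au\|_H\le2\|u_{xx}\|_H$, which is $\mu$-integrable by Theorem \ref{main}. By dominated convergence, $(1-J_0)\varphi_n\to f$ in $L^1(H,\mu)$.
\end{proof}

\end{document}
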